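\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calE}{\mathcal E}
\newcommand{\calS}{\mathcal S}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Xbar}{\overline X}
\newcommand{\kbar}{\overline k}
\newcommand{\Qbar}{\overline\Q}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
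\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}

\title[Vanishing reductions of Brauer classes]{The density of vanishing reductions of Brauer classes on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be a Brauer class on a K3 surface over a number field. We show that the places where $\alpha$ specializes to zero always have a natural density, that this density is rational, and we give a necessary and sufficient condition for it to be positive. For transcendental classes of odd order the condition depends only on the surface. In general there is one further obstruction, which is $2$-adic. This completes a theorem of Frei, Hassett and V\'arilly-Alvarado. When the endomorphism field is totally real, we compute the density in closed form for classes whose order avoids finitely many primes. We also exhibit a class on a K3 surface over $\Q$ that vanishes modulo no prime $p\nmid 42$, so the set of vanishing places need not be infinite.
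\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective surface over a number field $k$, and let $\alpha\in\Br(X)$ have order $m$. Fix a smooth projective model of $X$, over the ring of integers of $k$ with finitely many primes inverted, to which $\alpha$ extends. Each remaining prime $\pp$ gives a class $\alpha_\pp$ on the reduction $X_\pp$ over the finite field $\F_\pp$. Frei, Hassett and V\'arilly-Alvarado \cite{FHVA} asked for the density of
\[
\calS(X,\alpha):=\{\pp:\alpha_\pp=0\in\Br(X_\pp)\}.
\]
Their motivation is that the vanishing of $\alpha_\pp$ makes certain cubic fourfolds rational and certain moduli spaces of sheaves fine. We answer the question for K3 surfaces.

The class $\alpha$ is \emph{algebraic} if it vanishes in $\Br(\Xbar)$, and \emph{transcendental} otherwise. We call a prime of the model \emph{good} if it does not divide $2m$.

\subsection{K3 surfaces}
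From now on $X$ is a K3 surface. Put $H=\HH^2(X(\C),\Z(1))$, let $T\subset H$ be the transcendental lattice, and put $V=T\otimes\Q$. The algebra $E=\End_{\mathrm{Hdg}}(V)$ is a totally real or CM field. The main theorem of \cite{FHVA} says that $\calS(X,\alpha)$ contains a set of positive density if $E$ is totally real and $\dim_EV$ is odd.

Our criterion involves two objects. The first depends only on $X$. Let $F$ be the maximal totally real subfield of $E$, and put $d=\dim_FV$. The group $\Gamma=\Gal(\kbar/k)$ acts on $E$; let $\Gamma_0$ be the subgroup acting trivially on $F$. The $F$-linear determinant on $V\otimes\Q_\ell$ is a character $\chi\colon\Gamma_0\to\{\pm1\}$ that does not depend on $\ell$ (see \S\ref{ss:jump}). Set
\[
J:=\{\sigma\in\Gamma_0:\chi(\sigma)=(-1)^{d-1}\}.
\]
Thus $J$ is nonempty exactly when $d$ is odd or $\chi$ is nontrivial.

The second object records $\alpha$. Lift $\alpha$ to $\HH^2(X,\mu_m)$, and choose $b\in\frac1mH$ such that $mb$ represents the image of the lift in $\HH^2(\Xbar,\mu_m)=H/mH$. For each prime $\ell$, the group $\Gamma$ preserves the coset
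\[
B_\ell:=b+H\otimes\Z_\ell\ \subset\ H\otimes\Q_\ell .
\]

\begin{theorem}\label{thm:main}
Let $X$ be a K3 surface over a number field $k$, and let $\alpha\in\Br(X)$. Then $\calS(X,\alpha)$ has a natural density $\delta(X,\alpha)$, which is a rational number. It is positive if $\alpha$ is algebraic. If $\alpha$ is transcendental, the following are equivalent:
\begin{enumerate}
\item $\delta(X,\alpha)>0$;
\item some element of $J$ has a fixed point in $B_2$;
\item there is at least one good place $\pp$ with $\Frob_\pp\in J$ at which the $2$-primary part of $\alpha$ vanishes.
\end{enumerate}
\end{theorem}

Condition (2) holds if $1\in J$. It also holds if $J$ is nonempty and $m$ is odd, because then $0\in B_2$. This gives the following.

\begin{cor}\label{cor:odd}
Let $\alpha$ be transcendental.
\begin{enumerate}
\item If $d$ is odd, then $\delta(X,\alpha)>0$.
\item If $d$ is even and $\chi$ is trivial, then $\delta(X,\alpha)=0$.
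\item If $d$ is even, $\chi$ is nontrivial and $\alpha$ has odd order, then $\delta(X,\alpha)>0$.
\end{enumerate}
\end{cor}

Case (1) is exactly the case treated in \cite{FHVA}. Case (3) includes surfaces with $E$ totally real and surfaces with $E$ a CM field. Its hypothesis on the order cannot be dropped, as we show in \S\ref{s:examples}.

A transcendental class can vanish only where the geometric Picard rank jumps. Charles \cite{Charles} determined the typical jump after a finite extension of $k$. Costa, Elsenhans and Jahnel \cite{CEJ} found further jumps over $k$ itself by means of their \emph{jump character}, which is $\chi$ when $F=\Q$. The components of the monodromy group are studied in \cite{EJ}, and Huang \cite{Huang}, following ideas of Sawin, has computed the density of places with any given jump. These results count the new divisor classes. To decide whether $\alpha$ vanishes, one must also locate them in the integral cohomology.

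\begin{remark}
It is asked in \cite[Remark~1.4]{FHVA} whether positive density persists when the jumps come from the jump character. If that character is nontrivial, then $J\neq\emptyset$ (Remark~\ref{rem:CEJ}). So the answer is yes for classes of odd order, and in general it is given by condition (2).
\end{remark}

\subsection{Application: exact densities}
When the Galois image is as large as possible, the density can be evaluated.

\begin{theorem}\label{thm:exact}
Assume that $E$ is totally real and that $\Gamma$ acts trivially on $E$. Put $r=\lfloor(d-1)/2\rfloor$, and let $\theta\in\{0,\frac12,1\}$ be the Haar measure of $J$. There is an integer $M$, depending only on $X$, with the following property.

Let $\bar\alpha\in\Br(\Xbar)$ have order $m>1$ prime to $M$, and let $k'$ be the fixed field of its stabilizer. Then $\bar\alpha$ comes from a class $\alpha\in\Br(X_{k'})[m]$, and every such class satisfies
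\[
\delta(X_{k'},\alpha)=\theta\prod_\lambda\left(1-\frac1{q_\lambda}+\frac{q_\lambda^{-1}+\kappa_\lambda}{(1-q_\lambda^3)(1-q_\lambda^5)\cdots(1-q_\lambda^{2r+1})}\right).
\]
Here $\lambda$ runs over the primes of $E$ at which $\bar\alpha$ has nonzero component, $q_\lambda$ is the norm of $\lambda$, and $\kappa_\lambda\in\{-1,0,\pm q_\lambda^r\}$ is given by \eqref{eq:kappa}.
\end{theorem}

For example, if $X$ has geometric Picard rank one and $E=\Q$, then a class of large prime order $\ell$ vanishes with density $\theta\,(1-\ell^{-1}+O(\ell^{-110}))$ over its field of definition.

\subsection{Application: a class that never vanishes}
The same remark of \cite{FHVA} asks whether $\calS(X,\alpha)$ is always infinite. Maulik and Tayou \cite[Theorem~1.1]{MT}, using the methods of \cite{SSTT}, give an affirmative answer under two hypotheses: $\rk T\neq2,4$, and the geometric order of $\alpha$ is prime to $\disc T$ and to the primes of bad reduction. We do not use their theorem. The following example, which lies outside its hypotheses, shows that the general answer is no.

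\begin{theorem}\label{thm:never}
Let $X$ be the elliptic K3 surface over $\Q$ defined by
\[
y^2=x\big((x-64)^2+2(s^2-18)^2x\big).
\]
The quaternion algebra $(s^2+8s+14,\,x)$ defines a transcendental class $\alpha\in\Br(X)$, and $\alpha_p\neq0$ in $\Br(X_p)$ for every prime $p\nmid42$.
\end{theorem}

This surface has $E=\Q(i)$ and nontrivial jump character, and $\alpha_p$ is algebraic for all but finitely many $p\equiv3\pmod4$. So algebraicity of $\alpha_p$ does not imply its vanishing. We also find a class of density zero on a surface with $E=\Q$ and nontrivial jump character (Proposition~\ref{prop:EQ}). We do not decide whether $\calS(X,\alpha)$ can be finite when $\dim_EV\geq2$.

\subsection{Outline of the paper}
Theorem~\ref{thm:main} is proved in \S\S\ref{s:ingredients}--\ref{s:proof}. As in \cite{FHVA}, we use the Tate conjecture, an open image theorem and the Chebotarev density theorem. The main new step is to perturb an element of $J$ to a generic one while keeping a prescribed vector fixed. Passing to the pro-$2$ part of that element then removes all conditions at odd primes. Theorem~\ref{thm:exact} is proved in \S\ref{s:exact}, and the examples are in \S\ref{s:examples}.

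\subsection*{Notation}
We fix $\kbar\subset\C$ and put $N=\NS(\Xbar)\subset H$. A subscript $\ell$ denotes the tensor product with $\Z_\ell$, so that $H\otimes\Q_\ell=(N\otimes\Q_\ell)\oplus V_\ell$. We write $W^g$ for the vectors of $W$ fixed by $g$, and $\mu$ for the Haar probability measure on $\Gamma$. Cohomology of schemes is \'etale cohomology.

\section{Ingredients for the proof}\label{s:ingredients}

\subsection{Mumford--Tate groups}
Let $G$ be the Mumford--Tate group of the weight zero Hodge structure $H\otimes\Q$. It is connected and acts trivially on $N$.

\begin{theorem}[{\cite[\S2]{Zarhin}}]\label{thm:zarhin}
There is a unique form $\Phi\colon V\times V\to E$, symmetric and $E$-bilinear if $E=F$ and hermitian otherwise, whose trace to $\Q$ is the cup product. The group $G$ is $\Res_{F/\Q}\SO(V,\Phi)$ in the first case and $\Res_{F/\Q}\UU(V,\Phi)$ in the second.
\end{theorem}

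We regard $V$ as a quadratic space over $F$ by means of $(x,y)=\Tr_{E/F}\Phi(x,y)$. For a prime $\lambda$ of $F$, put $V_\lambda=V\otimes_FF_\lambda$. Then $V_\ell=\bigoplus_{\lambda\mid\ell}V_\lambda$ and $G(\Q_\ell)=\prod_{\lambda\mid\ell}G_\lambda$, where $G_\lambda$ is the special orthogonal or unitary group of $V_\lambda$.

\subsection{The jump character}\label{ss:jump}
Hodge classes in the tensor powers of $H\otimes\Q$ are absolutely Hodge. Hence $\Gamma$ preserves each $\Q$-vector space of such classes inside $\ell$-adic cohomology, and acts on it through a finite quotient, independently of $\ell$ \cite[I.2.9, II.6.25--6.26]{DMOS}. In particular $\Gamma$ acts on $E$ by conjugation.

An element $\sigma\in\Gamma_0$ is an $F\otimes\Q_\ell$-linear isometry of $V_\ell$. The line $\bigwedge^d_FV$ embeds canonically in $V^{\otimes d}$, and it consists of Hodge classes by Theorem~\ref{thm:zarhin}. So the determinant of $\sigma$ lies in $F$ and is independent of $\ell$. Its square is $1$, so it is a sign $\chi(\sigma)$, and $\det(\sigma\mid V_\lambda)=\chi(\sigma)$ for every $\lambda$. The subgroup $\Gamma_0$ is normal and $\chi$ is invariant under conjugation by $\Gamma$. Therefore $\ker\chi$ is open and normal in $\Gamma$, and $J$ is either empty or a conjugation-invariant coset of $\ker\chi$.

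Suppose that $E\ne F$, and fix $\iota\colon F\to\Qbar_\ell$. The two eigenspaces of $E$ in $W_\iota=V\otimes_{F,\iota}\Qbar_\ell$ are totally isotropic and dual to each other. In dual bases, the isometries that preserve them and the isometries that exchange them are, respectively,
\begin{equation}\label{eq:blocks}
\begin{pmatrix}A&0\\0&{}^t\!A^{-1}\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}0&{}^t\!A^{-1}\\A&0\end{pmatrix},\qquad A\in\GL_{d/2}(\Qbar_\ell).
\end{equation}
Their determinants are $1$ and $(-1)^{d/2}$. So $J$ is empty if $\dim_EV$ is even. If $\dim_EV$ is odd, then $J$ consists of the elements that induce complex conjugation on $E$.

\subsection{Open image theorems}
The Mumford--Tate conjecture for K3 surfaces is due to Tankeev \cite{Tankeev} and Andr\'e \cite{Andre}. We use its adelic refinement.

\begin{theorem}[{\cite[Theorem~6.6]{CM}}]\label{thm:open}
There is an open subgroup of $\Gamma$ whose image in $\prod_\ell\GL(H_\ell)$ is an open subgroup of $G(\mathbb A_f)$.
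\end{theorem}

We may therefore fix an open subgroup $\Gamma_1\subset\ker\chi$ whose image in $\prod_{\ell\mid2m}\GL(H_\ell)$ is a product
\begin{equation}\label{eq:K}
\prod_{\ell\mid2m}K_\ell,\qquad K_\ell\subset G(\Q_\ell)\text{ a compact open subgroup}.
\end{equation}
A proper Zariski closed subset of $G_{\Q_\ell}$ meets $K_\ell$ in a set of measure zero.

\subsection{Frobenius conjugacy classes}
Let $\pp$ be a good place and let $\ell\mid2m$. Smooth and proper base change identifies $H_\ell$ with $\HH^2(\Xbar_\pp,\Z_\ell(1))$, compatibly with a Frobenius element $\Frob_\pp\in\Gamma$. The Tate conjecture holds for $X_\pp$ \cite{MP}, and in its integral form \cite[Theorem~5.2]{Tate} it says that
\begin{equation}\label{eq:tate}
\Pic(X_\pp)\otimes\Z_\ell=H_\ell^{\Frob_\pp}.
\end{equation}

We use the Chebotarev theorem in the following form \cite[Ch.~I, \S2.2]{Serre}. Consider the Galois group of an extension of $k$ ramified at finitely many places, and a conjugation-invariant subset whose boundary has measure zero. Then the places with Frobenius in this subset have a natural density, equal to its measure.

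\section{Preliminaries}\label{s:prelims}

Changing the lift of $\alpha$ to $\HH^2(X,\mu_m)$ translates $B_\ell$ by an element of $\frac1m\Pic(X)$. Such an element is fixed by $\Gamma$, so the existence of fixed points does not depend on the lift. For $\ell\nmid m$ we have $B_\ell=H_\ell$.

\begin{lemma}\label{lem:fixed}
\leavevmode
\begin{enumerate}
\item The class $\alpha$ is algebraic if and only if $B_\ell$ meets $N\otimes\Q_\ell$ for all $\ell$.
\item Let $\pp$ be good and let $\ell\mid2m$. The $\ell$-primary part of $\alpha_\pp$ vanishes if and only if $\Frob_\pp$ has a fixed point in $B_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Kummer sequence, $\alpha$ is algebraic exactly when $mb\in N+mH$. This gives (1), since $N$ is primitive in $H$.

For (2), choose the lift of $\alpha$ on the model, with $m$ inverted. The field $\F_\pp$ has cohomological dimension one and $\HH^1(\Xbar_\pp,\mu_m)=0$. So the Hochschild--Serre spectral sequence gives $\HH^2(X_\pp,\mu_m)=(H/mH)^{\Frob_\pp}$, and the lift specializes to $mb$. By the Kummer sequence on $X_\pp$ and \eqref{eq:tate}, the $\ell$-primary part of $\alpha_\pp$ vanishes exactly when $mb\in H_\ell^{\Frob_\pp}+mH_\ell$. Now divide by $m$.
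\end{proof}

The next proposition is a form of the eigenvalue computations of \cite{Charles,Huang}. We include a proof for the statement we need.

\begin{prop}\label{prop:nojump}
Suppose that no power of $\sigma\in\Gamma$ lies in $J$. Then, for all $h\in G(\Q_\ell)$ outside a set of measure zero, no eigenvalue of $\sigma h$ on $V_\ell$ is a root of unity.
\end{prop}

\begin{proof}
It is enough to find one such $h$ in $G(\Qbar_\ell)$. Indeed, each of the countably many functions $h\mapsto\det((\sigma h)^j-1\mid V_\ell)$, $j\geq1$, is then nonzero on the connected group $G$.

Some power of $\sigma$ lies in $\ker\chi$, so $d$ is even. Let $n$ be the order of $\sigma$ on $F$. Then $\sigma^n\in\Gamma_0\smallsetminus J$, so $\chi(\sigma^n)=1$. Over $\Qbar_\ell$ we have $V=\bigoplus_\iota W_\iota$ and $G=\prod_\iota G_\iota$, where $\iota$ runs over the embeddings of $F$. The element $\sigma$ permutes the $W_\iota$ in cycles of length $n$.

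Choose one $\iota$ in each cycle, and take $h$ to be trivial in the other factors. Then $(\sigma h)^n$ acts on $W_\iota$ as $\sigma^nh_\iota$, and by conjugate maps on the rest of the cycle. So it suffices to find an element of $\sigma^nG_\iota$ with no root of unity as an eigenvalue on $W_\iota$.

If $E=F$, this coset is the special orthogonal group of a space of even dimension. If $E\neq F$ and $\sigma^n$ is $E$-linear, it is the first set in \eqref{eq:blocks}. In both cases it contains an element with all eigenvalues in $\{2,\frac12\}$. In the remaining case the coset is the second set in \eqref{eq:blocks}, and $d/2$ is even. Take $A$ to be a direct sum of blocks $\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$. The square of the resulting isometry has all eigenvalues in $\{2,\frac12\}$.
\end{proof}

We will use the standard fact that an isometry $g$ of a nondegenerate quadratic space, in characteristic different from $2$, satisfies
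\begin{equation}\label{eq:parity}
\det g=(-1)^{\rk(g-1)}.
\end{equation}

\begin{remark}\label{rem:CEJ}
The jump character of \cite{CEJ} is the $\Q_\ell$-linear determinant on $V_\ell$. Suppose that $d$ is even and that this character takes the value $-1$ at $\sigma$. By \eqref{eq:parity}, every element of $\sigma G(\Q_\ell)$ fixes a nonzero vector of $V_\ell$. Hence a power of $\sigma$ lies in $J$.
\end{remark}

\begin{prop}\label{prop:deform}
Let $\sigma\in J$.
\begin{enumerate}
\item On a dense Zariski open subset of $\sigma G_\lambda$ we have $\dim_{F_\lambda}V_\lambda^g=1$.
\item Let $v\in V_\ell^\sigma$. Every neighborhood of $\sigma$ in $\sigma G(\Q_\ell)$ contains a nonempty open set each of whose elements fixes a vector in $v+T_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v_\lambda$ be the component of $v$ in $V_\lambda$; for (1) we may take $v=0$. Suppose that $g\in\sigma G_\lambda$ fixes $v_\lambda$, and put $U=V_\lambda^g$. Since $\det g=(-1)^{d-1}$, the dimension of $U$ is odd by \eqref{eq:parity}. We show that if $\dim U\geq3$, an arbitrarily small perturbation of $g$ lowers this dimension and still fixes $v_\lambda$.

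Choose a nonzero alternating form $\omega$ on $U$ whose kernel contains $v_\lambda$. We first find $Y$ in the Lie algebra of $G_\lambda$ such that
\begin{equation}\label{eq:Y}
Yv_\lambda=0,\qquad (Yx,y)=[E:F]\,\omega(x,y)\quad\text{for }x,y\in U.
\end{equation}
If $E=F$, pull $\omega$ back along a linear projection $V_\lambda\to U$, and write the resulting alternating form as $(Yx,y)$.

If $E\neq F$, write $E=F(\eta)$ with $\bar\eta=-\eta$. Since $g$ is conjugate-linear, it acts as $-1$ on $\eta U$. So $U\otimes_FE=U\oplus\eta U$ embeds in $V_\lambda$, and it is a direct summand over the semisimple algebra $F_\lambda\otimes_FE$. Extend $\omega$ sesquilinearly to this summand, and pull it back along an $F_\lambda\otimes_FE$-linear projection. The result is a skew-hermitian form on $V_\lambda$, which we write as $\Phi(Yx,y)$. This proves \eqref{eq:Y}.

For small $t\in F_\lambda$, the element $g_t=g\exp(tY)$ lies in $\sigma G_\lambda$ and fixes $v_\lambda$, and
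\[
g_t-1=(g-1)+t\,gY+O(t^2).
\]
The image of $g-1$ is $U^\perp$, and $(gYx,y)=(Yx,y)$ for $y\in U$. By \eqref{eq:Y}, the map induced by $gY$ from the kernel of $g-1$ to its cokernel is nonzero. Hence $\rk(g_t-1)>\rk(g-1)$ for all small $t\neq0$, as required.

Starting from $\sigma$ and repeating this step, we find $g$ arbitrarily close to $\sigma$ whose fixed space is a line containing $v_\lambda$. The condition $\dim V_\lambda^g\leq1$ is Zariski open, so (1) follows. On the open set in (1) the fixed line varies continuously. So every element close enough to $g$ fixes a vector close to $v_\lambda$. Since $T_\ell$ is open in $V_\ell$, taking the product over $\lambda\mid\ell$ gives (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

Let $\Sigma\subset\Gamma$ be the set of elements that have a fixed point in $B_\ell$ for every $\ell\mid2m$. It is invariant under conjugation. By Lemma~\ref{lem:fixed}, a good place $\pp$ lies in $\calS(X,\alpha)$ exactly when $\Frob_\pp\in\Sigma$.

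\begin{prop}\label{prop:density}
The set $\calS(X,\alpha)$ has natural density $\mu(\Sigma)$, and this number is rational.
\end{prop}

\begin{proof}
The set $\Sigma$ is the preimage of a subset of the image of $\Gamma$ in $\prod_{\ell\mid2m}\GL(H_\ell)$. On a coset $\sigma\Gamma_1$, this subset corresponds under \eqref{eq:K} to the product of the sets
\[
\Sigma_\ell=\{h\in K_\ell:\ \ker(\sigma h-1\mid H\otimes\Q_\ell)\text{ meets }B_\ell\}.
\]
By the Chebotarev theorem, it suffices to show that each $\Sigma_\ell$ has rational measure and boundary of measure zero.

On the dense open subset of $G_{\Q_\ell}$ where the dimension of $\ker(\sigma h-1)$ is minimal, this kernel defines a morphism $\psi$ to a Grassmannian $\Gr$. Let $\Omega\subset\Gr(\Q_\ell)$ be the set of subspaces $W$ that meet $B_\ell$. Membership in $\Omega$ depends only on the direct summand $W\cap H_\ell$ modulo $m$, so $\Omega$ is open and closed. Thus the boundary of $\Sigma_\ell$ lies in a proper Zariski closed subset, and has measure zero.

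For rationality we use Igusa's method \cite{Igusa}. Let $\omega$ be a nonzero invariant differential form of top degree on $G_{\Q_\ell}$. By resolution of singularities there is a proper birational morphism $\pi\colon\widetilde G\to G_{\Q_\ell}$ such that $\widetilde G$ is smooth, $\psi\pi$ is a morphism, and the divisor of $\pi^*\omega$ has strict normal crossings. The integral of $|\omega|$ over $\Sigma_\ell$ equals the integral of $|\pi^*\omega|$ over
\[
\pi^{-1}(K_\ell)\cap(\psi\pi)^{-1}(\Omega).
\]
This set is compact and open in $\widetilde G(\Q_\ell)$. So it is a finite disjoint union of charts $\Z_\ell^{\dim G}$ on which $|\pi^*\omega|=\ell^c\prod|x_i|^{a_i}\,|dx|$, with $c\in\Z$ and $a_i\in\Z_{\geq0}$. Each chart contributes a rational number. In the same way $\int_{K_\ell}|\omega|$ is rational, and the measure of $\Sigma_\ell$ is the ratio of the two integrals.
\end{proof}

If $\alpha$ is algebraic, Lemma~\ref{lem:fixed} shows that $\Sigma$ contains the open subgroup acting trivially on $N$. So $\delta(X,\alpha)>0$. From now on, assume that $\alpha$ is transcendental.

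\begin{lemma}\label{lem:necessary}
If $\mu(\Sigma)>0$, then $\Sigma$ meets $J$.
\end{lemma}

\begin{proof}
Choose $\ell\mid m$ such that $B_\ell$ does not meet $N\otimes\Q_\ell$. Projecting a fixed point to $V_\ell$, we see that every element of $\Sigma$ has eigenvalue $1$ on $V_\ell$. The elements of $\Gamma$ with no power in $J$ form a union of cosets of $\Gamma_1$. By Proposition~\ref{prop:nojump}, $\Sigma$ meets this union in a set of measure zero. So some $\sigma\in\Sigma$ has a power in $J$, and every power of $\sigma$ lies in $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:sufficient}
If some $\sigma\in J$ has a fixed point in $B_2$, then $\Sigma\cap J$ contains a nonempty open set.
\end{lemma}

\begin{proof}
The closed subgroup generated by $\sigma$ is the product of its Sylow subgroups. The component of $\sigma$ in the pro-$2$ factor fixes the same point of $B_2$ and has the same image under $\chi$. We may therefore assume that $\sigma$ generates a pro-$2$ group.

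For odd $\ell$, the group $\GL(H_\ell)$ has an open pro-$\ell$ subgroup. So $\sigma$ acts on $H_\ell$ with finite order, a power of $2$. The average of a $\sigma$-orbit in $B_\ell$ is then a fixed point in $B_\ell$. Thus $\sigma\in\Sigma$.

For each $\ell\mid2m$, write a fixed point of $\sigma$ in $B_\ell$ as $u_\ell+v_\ell$, with $u_\ell\in N\otimes\Q_\ell$ and $v_\ell\in V_\ell$. Both terms are fixed by $\sigma$. By Proposition~\ref{prop:deform}, there is a nonempty open subset of $\sigma K_\ell$ each of whose elements fixes a vector in $v_\ell+T_\ell$. These elements also fix $u_\ell$, because $G$ acts trivially on $N$. So each has a fixed point in $u_\ell+v_\ell+T_\ell\subset B_\ell$. By \eqref{eq:K}, the product of these open subsets has nonempty preimage in $\sigma\Gamma_1\subset J$.
\end{proof}

Lemma~\ref{lem:necessary} shows that (1) implies (2). Lemma~\ref{lem:sufficient} shows that (2) implies (1), and with the Chebotarev theorem it shows that (2) implies (3). Finally, (3) implies (2) by Lemma~\ref{lem:fixed}. This proves Theorem~\ref{thm:main}. \qed

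\begin{remark}
If condition (2) fails, then by compactness there is an integer $e$ such that no element of $J$ has a fixed point in the finite set $B_2/2^eH_2$. So density zero is detected in a finite Galois extension, while positive density is detected at a single place.
\end{remark}

\begin{remark}
One can also ask, as in \cite{FHVA}, for the places where $\alpha_\pp$ is algebraic. Choose $j\geq1$ that kills every root of unity of degree at most $22$ over $\Q_\ell$, for all $\ell\mid2m$. The Tate conjecture gives $\NS(\Xbar_\pp)\otimes\Z_\ell=\ker(\Frob_\pp^j-1\mid H_\ell)$. So $\alpha_\pp$ is algebraic exactly when $\Frob_\pp^j\in\Sigma$.

The proof of Proposition~\ref{prop:density}, with $(\sigma h)^j$ in place of $\sigma h$, shows that these places also have a rational density. For transcendental $\alpha$, Proposition~\ref{prop:nojump} shows that it is zero when $J=\emptyset$. It is always at least $\delta(X,\alpha)$, so Corollary~\ref{cor:odd} holds for this density too.
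\end{remark}

\section{Application: exact densities}\label{s:exact}

Let $\ell$ be an odd prime, and let $R$ be the ring of integers of a finite unramified extension of $\Q_\ell$, with residue field $\F_q$. Let $L$ be a unimodular quadratic $R$-module of rank $d\geq3$, and put $r=\lfloor(d-1)/2\rfloor$. A bar over a module, vector or isometry denotes reduction modulo $\ell$. Let $J(L)$ and $J(\bar L)$ be the sets of isometries of determinant $(-1)^{d-1}$. For $a\in L$ with $\bar a\neq0$, put
\begin{equation}\label{eq:kappa}
\kappa(a)=\begin{cases}
-1&\text{if }(\bar a,\bar a)=0,\\
0&\text{if }(\bar a,\bar a)\neq0\text{ and $d$ is even},\\
q^r&\text{if }(\bar a,\bar a)\neq0,\text{ $d$ is odd and $\bar a^\perp$ is split},\\
-q^r&\text{if }(\bar a,\bar a)\neq0,\text{ $d$ is odd and $\bar a^\perp$ is not split}.
\end{cases}
\end{equation}

\begin{prop}\label{prop:local}
Let $e\geq1$. Among the $g\in J(L)$ with $ga\equiv a\pmod{\ell^e}$, the proportion that fix a vector congruent to $a$ modulo $\ell^e$ is
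\begin{equation}\label{eq:local}
1-\frac1q+\frac{q^{-1}+\kappa(a)}{\prod_{i=1}^r(1-q^{2i+1})}.
\end{equation}
\end{prop}

We need two lemmas. The first views a fixed space as an intersection of Lagrangians, as in the models for Selmer groups in \cite{BKLPR,FLR}. The second uses orbit counting, as in the work of Rudvalis and Shinoda on fixed spaces in finite classical groups; see \cite{FS,FLR}.

\begin{lemma}\label{lem:uniform}
Let $\bar g\in J(\bar L)$ have fixed space $U$, and let $g\in J(L)$ be a Haar-random lift of $\bar g$. Then $L^g$ has rank one with probability one. It is uniformly distributed among the rank one direct summands of $L$ whose reduction lies in $U$.
\end{lemma}

\begin{proof}
The rank of $L^g$ is odd by \eqref{eq:parity}. It equals one for the negative of a reflection, hence on a dense Zariski open set.

Let $\Lambda=L\oplus L$, with the form negated on the second summand, and let $\Delta\cong L$ be the diagonal. Let $Z\subset\bar\Lambda$ be the graph of $\bar g$, so that $Z\cap\bar\Delta=U$. Over $R$, and over each $R/\ell^e$, taking graphs identifies the lifts of $\bar g$ with the Lagrangian direct summands that reduce to $Z$. The orthogonal group is smooth, so Haar measure becomes the uniform measure at each finite level. It is therefore invariant under the isometries of $\Lambda$ that preserve $Z$. The module $L^g$ is the intersection of the graph of $g$ with $\Delta$.

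A complement of $U$ in $Z$ is totally isotropic and meets $\bar\Delta$ trivially, so it extends to a Lagrangian complement of $\bar\Delta$. Lagrangian complements form a torsor under a module of alternating forms, so this one lifts to a Lagrangian complement $\Delta'\cong\Delta^\vee$ of $\Delta$. Then $Z$ is the sum of $U$ and its annihilator in $\bar\Delta'$.

Every automorphism of $\Delta$ whose reduction preserves $U$ thus extends, by the dual action on $\Delta'$, to an isometry of $\Lambda$ preserving $Z$. These automorphisms act transitively on the summands in the statement.
\end{proof}

\begin{lemma}\label{lem:mean}
For $g\in J(\bar L)$, put $x(g)=\#\bar L^g$. The mean of $(q-1)/(x(g)-1)$ over the set $J_a$ of elements of $J(\bar L)$ that fix $\bar a$ is \eqref{eq:local}.
\end{lemma}

\begin{proof}
For $0\leq j\leq r+1$, put $p_j(x)=\prod_{i=0}^{j-1}(x-q^i)$. Then $p_j(x(g))$ counts the linearly independent $j$-tuples fixed by $g$. By Witt's theorem, the $\OO(\bar L)$-orbit of an independent tuple is determined by its Gram matrix $S$. If $S$ occurs, let $w(S)$ be twice the proportion of the stabilizer of such a tuple that lies in $J(\bar L)$. Otherwise put $w(S)=0$.

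Counting pairs of an isometry and a fixed tuple, we find that the mean of $p_j(x)$ over $J(\bar L)$ is $\sum_Sw(S)$, where $S$ runs over the symmetric $j\times j$ matrices. Since $d\geq3$, some reflection fixes $\bar a$, so $J_a$ is half of the stabilizer of $\bar a$. The same count for tuples beginning with $\bar a$ shows that, for $j\geq1$, the mean of $p_j(x)/(x-1)$ over $J_a$ is the sum of $w(S)$ over the matrices with $S_{11}=(\bar a,\bar a)$.

A matrix $S$ of rank $\rho$ occurs exactly when the sum of its nondegenerate part and $j-\rho$ hyperbolic planes embeds in $\bar L$. If $2j-\rho<d$, this sum embeds with nonzero orthogonal complement. The stabilizer then contains a reflection, and $w(S)=1$. Two cases remain, both with $j=r+1$. In each, the span of the tuple contains its own orthogonal complement, so the stabilizer is unipotent.
\begin{itemize}
\item $S=0$. If $S$ occurs, then $d$ is even and $J(\bar L)$ has no unipotent element. So $w(S)=0$.
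\item $\rho=1$ and $d=2r+1$. Then $S$ occurs for exactly one of the two square classes of its nonzero values. We have $w(S)=2$ for that class and $w(S)=0$ for the other.
\end{itemize}
Scaling by a nonsquare exchanges the two classes of rank one matrices and preserves the condition $S_{11}=0$. There are $q^r$ matrices of size $r+1$ and rank one with a given nonzero entry $S_{11}$. It follows that the two means are
\[
q^{j(j+1)/2}-\epsilon_j\qquad\text{and}\qquad q^{j(j+1)/2-1}+\epsilon_j\kappa(a),
\]
where $\epsilon_{r+1}=1$ and $\epsilon_j=0$ for $j\leq r$.

By \eqref{eq:parity}, the polynomial $\Pi(x)=\prod_{i=0}^r(x-q^{2i+1})$ vanishes at $x(g)$ for all $g\in J(\bar L)$. Write $\Pi=\sum_{j=0}^{r+1}c_jp_j$, so that $c_0=\Pi(1)$ and $c_{r+1}=1$. Let $y$ be the mean of $1/(x-1)$ over $J_a$. Averaging $\Pi(x)$ over $J(\bar L)$, and $\Pi(x)/(x-1)$ over $J_a$, gives
\[
c_0+\sum_{j\geq1}c_jq^{j(j+1)/2}=1,\qquad
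c_0y+\frac1q\sum_{j\geq1}c_jq^{j(j+1)/2}+\kappa(a)=0.
\]
Hence $y=q^{-1}-(q^{-1}+\kappa(a))/c_0$, and $(q-1)y$ is \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Put $n=q^{(d-1)(e-1)}$. Modulo $\ell^e$ there are $n$ vectors that reduce to $\bar a$ and have the same norm as $a$. The map $\mathfrak{so}(\bar L)\to\bar a^\perp$, $Y\mapsto Y\bar a$, is surjective. So, by successive approximation, the isometries congruent to $1$ modulo $\ell$ permute these vectors transitively. Thus for each $\bar g\in J_a$, a random lift $g$ satisfies $ga\equiv a\pmod{\ell^e}$ with probability $1/n$.

The lift fixes a vector congruent to $a$ exactly when $L^g$ contains such a vector. There are $n(x(\bar g)-1)/(q-1)$ rank one direct summands of $L/\ell^eL$ whose reduction lies in $\bar L^{\bar g}$. By Lemma~\ref{lem:uniform}, this event has probability $(q-1)/(n(x(\bar g)-1))$. The required proportion is therefore the mean computed in Lemma~\ref{lem:mean}.
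\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We have $d\geq3$ by \cite[Lemma~3.2]{vG}. Choose $M$ divisible by $2$, by the discriminants of $T$ and $E$, by the index of $\End_{\mathrm{Hdg}}(T)$ in $\mathcal O_E$, and by the order of the image of $\Gamma$ in $\Aut(N)$. For $\ell\nmid M$ we then have
\[
H_\ell=N_\ell\oplus\bigoplus_{\lambda\mid\ell}T_\lambda,
\]
with $T_\lambda$ unimodular of rank $d$ over $\mathcal O_{E,\lambda}$. By Theorem~\ref{thm:open}, we may enlarge $M$ so that the image of $\Gamma$ in $\prod_{\lambda\nmid M}\OO(T_\lambda)$ contains $\prod_{\lambda\nmid M}\SO(T_\lambda)$. This image then consists of all tuples whose determinants are equal and lie in $\chi(\Gamma)$.

Put $\Gamma'=\Gal(\kbar/k')$. We have $\Br(\Xbar)[m]=T/mT$, a direct summand of $H/mH$, so $\bar\alpha$ gives a $\Gamma'$-invariant element of $H/mH$. Since $m$ is odd, $\HH^3(k',\mu_m)=0$. By the Hochschild--Serre spectral sequence, this element lifts to $\HH^2(X_{k'},\mu_m)$. Hence $\alpha$ exists.

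For any choice of $\alpha$, and for $\ell\mid m$, the coset $B_\ell$ is a product of cosets of $N_\ell$ and of the $T_\lambda$. The first factor has a $\Gamma'$-fixed point, by averaging. The nontrivial cosets of the $T_\lambda$ are indexed by the primes $\lambda$ in the statement. Write each as $\ell^{-e_\lambda}a_\lambda+T_\lambda$ with $\bar a_\lambda\neq0$ and $e_\lambda\geq1$, and put $\kappa_\lambda=\kappa(a_\lambda)$.

The subgroup $\Gamma'$ is defined by the congruences $ga_\lambda\equiv a_\lambda\pmod{\ell^{e_\lambda}}$. Each $a_\lambda$ is fixed by a reflection, so $\chi(\Gamma')=\chi(\Gamma)$, and $J\cap\Gamma'$ has measure $\theta$ in $\Gamma'$. The isometries of $T_\lambda$ of determinant $(-1)^d$ include $-1$, so almost none of them fixes a nonzero vector. Thus only $J\cap\Gamma'$ contributes to the density. On this set the components at the various $\lambda$ are independent, and each is distributed as in Proposition~\ref{prop:local}. The formula now follows from Proposition~\ref{prop:density}.
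\end{proof}

\section{Application: a class that never vanishes}\label{s:examples}

Put
\[
h=s^2-18,\qquad f_\pm=s^2\pm8s+14,\qquad\text{so that}\qquad f_+f_-=h^2-128.
\]
The roots of $hf_+f_-$ are $\pm3\sqrt2$ and $\pm4\pm\sqrt2$. They are distinct in every characteristic other than $2$, $3$ and $7$. Over a field $K$ of such a characteristic, consider the elliptic curves over $K(s)$
\[
\calE\colon y^2=x\big(x^2+(2h^2-128)x+64^2\big),\qquad
\calE'\colon y^2=x(x-2h^2)(x-2f_+f_-).
\]
The first is the generic fiber of the surface in Theorem~\ref{thm:never}. The second is its quotient by the point $P_0=(0,0)$. Write $\phi\colon\calE\to\calE'$ for the quotient map. The dual isogeny $\hat\phi$ has first coordinate $y^2/4x^2$ \cite[III.4.5]{Silverman}.

Both curves define elliptic K3 surfaces. Their singular fibers are as follows.
\[
\begin{array}{c|ccc}
&f_+f_-=0&h=0&s=\infty\\ \hline
\calE&4\,I_1&2\,I_2&I_{16}\\
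\calE'&4\,I_2&2\,I_4&I_8
\end{array}
\]
The configuration is the same in all these characteristics. Blowing up the singular points of the Weierstrass model of $\calE$ in the family therefore gives a smooth projective model $\mathcal X$ of $X$ over $\Z[1/42]$.

\begin{lemma}\label{lem:unramified}
The quaternion algebra $(f_+,x)$ defines a class $\alpha\in\Br(\mathcal X)$. For $p\nmid42$, the class $\alpha_p$ is given by the same symbol.
\end{lemma}

\begin{proof}
By purity, it suffices to check residues. Away from $s=\infty$, the divisor of $x$ on $X$ is $2(P_0)-2(O)$, because the nodes of the fibers have $x=\pm64$. So a residue on $X$ can occur only over $f_+=0$ or $s=\infty$.

Over $f_+=0$ the fiber is $y^2=x(x+64)^2$, and $x$ is a square in its function field. At $s=\infty$, the function $f_+$ is a square in $\Q((1/s))$. So these residues vanish. Along each $X_p$, both $f_+$ and $x$ are units at the generic point. This gives the remaining residues and the last assertion.
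\end{proof}

The curve $\calE$ has the point
\[
P=\big(-2(s^2-2)^2,\ 16i\,s(s^2-2)(s^2-6)\big),\qquad i^2=-1.
\]
We use Shioda's formula for the height pairing of two sections of an elliptic K3 surface \cite[Theorem~8.6]{Shioda}:
\begin{equation}\label{eq:height}
\langle Q_1,Q_2\rangle=2+(Q_1\cdot O)+(Q_2\cdot O)-(Q_1\cdot Q_2)-\sum_v\mathrm{contr}_v(Q_1,Q_2).
\end{equation}
If the sections meet components $j_1\leq j_2$ of a fiber of type $I_n$, its contribution is $j_1(n-j_2)/n$. The section $P$ is disjoint from $O$ and meets the identity component of every reducible fiber. So $\langle P,P\rangle=4$.

\begin{lemma}\label{lem:odd}
If $(f_+,x)$ is split over the function field of $\calE/K(s)$, then there is a point $Q\in\calE(K(s))$ such that $\langle Q,P\rangle$ is an odd integer.
\end{lemma}

\begin{proof}
Let $\tau$ generate the Galois group of $K'=K(s)(\sqrt{f_+})$ over $K(s)$. By assumption $x=w\cdot\tau w$ for a function $w$ on $\calE_{K'}$. The divisor $\operatorname{div}(w)-(P_0)+(O)$ is killed by $1+\tau$, so it equals $\tau D-D$ for some divisor $D$ on $\calE_{K'}$. Hence $P_0=\tau R-R$ for some $R\in\calE(K')$.

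The point $Q'=\phi(R)$ is defined over $K(s)$, and its class under the descent map for $\phi$ is $f_+$. This map sends $O$ to $1$, the point $(0,0)$ to $f_+f_-$, and every other point to its $x$-coordinate \cite[X.4.9]{Silverman}. So $x(Q')$ is $f_+$ times a square.

Now work over $\overline K(s)$. Put $u=s^2+2\sqrt2\,s-14$ and $x'=-2(s+3\sqrt2)^2u$. Then
\[
x'-2h^2=-4(s+3\sqrt2)^2(s-\sqrt2)^2,\qquad x'-2f_+f_-=-4(s+\sqrt2)^2u.
\]
So $P'=\big(x',\,4\sqrt{-2}\,u\,(s+3\sqrt2)^2(s^2-2)\big)$ lies on $\calE'$. The first coordinate of $\hat\phi(P')$ is $-2(s^2-2)^2$, so $\hat\phi(P')=\pm P$. We compute $\langle Q',P'\rangle$ modulo $\Z$ from \eqref{eq:height}.
\begin{itemize}
\item At $s=\infty$ the node is at $x/s^4=2$, while $P'$ has $x/s^4=-2$. The contribution is zero.
\item At a root of $h$, a section meets component $1$ or $3$ only if $x$ has valuation one. Both $x(Q')$ and $x'$ have even valuation. The contribution is $0$ or $1$.
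\item At a root of $f_+f_-$, a section meets the non-identity component exactly when $x$ has positive valuation. By the equation of $\calE'$, this happens exactly when the valuation is odd. For $Q'$ this occurs at the roots $-4\pm\sqrt2$ of $f_+$, and for $P'$ at the roots $\pm4-\sqrt2$ of $u$. These pairs have one root in common, so the total contribution is $\frac12$.
\end{itemize}
Thus $\langle Q',P'\rangle\in\frac12+\Z$. The point $Q=\hat\phi(Q')$ satisfies $\langle Q,P\rangle=\pm2\langle Q',P'\rangle$, which is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:never}]
The zero section and the fiber components span a lattice of rank $19$, and $P$ has infinite order. So $\Xbar$ has Picard rank $20$, and $\calE(\Qbar(s))$ has rank one. Let $t$ be the order of its torsion subgroup. Then $t\geq4$, because the point $(64,64\sqrt2\,h)$ has order $4$. Modulo torsion, write $P$ as $n$ times a generator, with $n\geq1$. The discriminant formula for elliptic surfaces \cite{Shioda} gives
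\[
\disc T=-\disc N=\frac{16\cdot2\cdot2}{t^2}\cdot\frac4{n^2}=\Big(\frac{16}{nt}\Big)^2.
\]
So $\disc T$ is a power of $4$, and $E=\Q(i)$. Complex conjugation exchanges $\HH^{2,0}$ and $\HH^{0,2}$, so the jump character is nontrivial.

Since $T$ is even and positive definite of rank two, $\disc T>1$. Hence $n\in\{1,2\}$. Every height pairing with $P$ over $\Qbar(s)$ is a multiple of $4/n$, and so is even. Lemma~\ref{lem:odd} with $K=\Qbar$ shows that $\alpha$ is transcendental.

Let $p\nmid42$, and suppose first that $p\equiv1\pmod4$. A K3 surface of Picard rank $20$ does not have supersingular reduction at an odd prime modulo which $\disc N$ is a nonzero square \cite[Proposition~1.0.1]{Shimada}. The geometric Picard rank of $X_p$ is even by the Tate conjecture, so it is $20$. By \eqref{eq:tate}, all vectors of $H\otimes\Q_2$ fixed by $\Frob_p$ lie in $N\otimes\Q_2$. Since $\alpha$ is transcendental, Lemma~\ref{lem:fixed} gives $\alpha_p\neq0$.

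Suppose now that $p\equiv3\pmod4$. Then Frobenius sends $P$ to $-P$. The height pairing is Galois invariant, so $\langle Q,P\rangle=0$ for every $Q\in\calE(\F_p(s))$. Lemma~\ref{lem:odd} with $K=\F_p$ gives $\alpha_p\neq0$.
\end{proof}

For all but finitely many $p\equiv3\pmod4$, the surface $\Xbar_p$ has Picard rank $22$ \cite[Theorem~1]{Shimada}. Then $\Br(\Xbar_p)[2]=0$, so $\alpha_p$ is algebraic, as stated in the introduction.

We finish by showing that the $2$-adic obstruction also occurs without complex multiplication.

\begin{prop}\label{prop:EQ}
There are a K3 surface $X$ over a number field, with $E=\Q$ and nontrivial jump character, and a class $\alpha\in\Br(X)$ such that $\delta(X,\alpha)=0$.
\end{prop}

\begin{proof}
Let $C$ be an elliptic curve over an imaginary quadratic field, without complex multiplication and not geometrically isogenous to its conjugate $C'$. Let $X/\Q$ be the Kummer surface of the Weil restriction of $C$. It has a rational point. We have $V=\HH^1(C(\C),\Q)\otimes\HH^1(C'(\C),\Q)(1)$, so $E=\Q$ and $d=4$. Complex conjugation $c$ exchanges the two factors and acts on $V$ with eigenvalues $1,1,1,-1$. In particular $c\in J$.

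Choose a power $m\geq4$ of $2$ such that $H_2^c\not\subset N_2+mH_2$. By Theorem~\ref{thm:open} and Proposition~\ref{prop:deform}(1), there is an element $\sigma\in J$ with $\dim V_2^\sigma=1$ that acts as $c$ on $N$ and on $H/mH$. The direct summand $H_2^c$ has larger rank than $H_2^\sigma$, so $H_2^c\not\subset H_2^\sigma+mH_2$. A group is not the union of two proper subgroups, so there is a vector
\[
a\in H_2^c,\qquad a\notin N_2+mH_2,\qquad a\notin H_2^\sigma+mH_2.
\]

The closed subgroup of $\GL(H_2)$ generated by $\sigma$ is a pro-$2$ group. Its elements of determinant $-1$ on $V_2$ form a compact set $A$ of topological generators, so all of them have fixed module $H_2^\sigma$. Let $\Gamma'\subset\Gal(\Qbar/\Q)$ be the open subgroup generated by $\sigma$ and the kernel of the action on $H/2^eH$, and let $k$ be its fixed field.

For large $e$, the group $\Gamma'$ fixes $a$ modulo $m$, and the image of $J\cap\Gamma'$ lies in any given neighborhood of $A$ in $\sigma G(\Q_2)$. Near $A$ the fixed space has constant dimension and varies continuously. So for large $e$, every element of $J\cap\Gamma'$ has fixed module contained in $H_2^\sigma+mH_2$. No such element has a fixed point in $a/m+H_2$.

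Since $X$ has a rational point, the map $\HH^2(X_k,\mu_m)\to(H/mH)^{\Gamma'}$ is surjective. A lift of $a$ gives a transcendental class $\alpha\in\Br(X_k)$ with $B_2=a/m+H_2$. The jump character of $X_k$ is nontrivial because $\sigma\in\Gamma'$, and $\delta(X_k,\alpha)=0$ by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
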